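\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Hess}{Hess}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{ques}{Question}

\begin{document}
\title{Complete symplectic manifolds of finite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Intermittent boundedness is a completeness condition on an almost complex structure under which holomorphic curves of bounded area cannot escape to infinity. We prove that an open symplectic manifold admits such a structure if and only if it carries a proper Hamiltonian, bounded below, whose flow is slow on a set of levels of infinite measure. Using this criterion we construct, for every $n\geq2$, an intermittently bounded star-shaped open subset of $\bR^{2n}$ of finite volume. This answers Groman's question of whether finite volume obstructs normalized completeness. It also shows that the standard smooth $\bR^4$ carries a continuum of pairwise non-symplectomorphic normalized complete symplectic structures.
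\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A compatible almost complex structure $J$ on a symplectic manifold $(M,\omega)$ defines the metric $g_J=\omega(\cdot,J\cdot)$. It is called \emph{geometrically bounded} if $g_J$ is complete, has bounded curvature and has injectivity radius bounded away from zero. This is the traditional hypothesis under which one studies holomorphic curves on an open manifold \cite{Gromov,Sikorav}.

Groman has introduced two weaker conditions which serve the same purpose. \emph{Intermittent boundedness} \cite{GromanFloer} asks for bounds on the geometry only near a sequence of separating hypersurfaces, at length scales which may shrink to zero as long as their squares have infinite sum. \emph{Normalized completeness} \cite{GromanExcision} asks that $g_J$ be complete after lengths are weighted by a local isoperimetric scale. The first condition implies the second, and both confine holomorphic curves of bounded area. They are recalled in \S\ref{sec-overview}. We apply the same adjectives to $(M,\omega)$ when it admits such a $J$.

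A geometrically bounded open manifold has infinite volume. In the introduction to \cite{GromanExcision}, Groman points out that this might be an accident of the definition, and leaves the following open.

\begin{ques}\label{q-volume}
Is finiteness of volume an obstruction to the normalized completeness of an open symplectic manifold?
\end{ques}

Behind it lies a more general existence problem. All three conditions are phrased in terms of an auxiliary metric, and one would like to recognize them without it.

\begin{ques}\label{q-intrinsic}
Is there an intrinsic description of the symplectic manifolds which are complete in one of these senses?
\end{ques}

We answer Question \ref{q-intrinsic} for intermittent boundedness in Theorem \ref{thm-criterion} below. From this we deduce that the answer to Question \ref{q-volume} is negative in every dimension above two, even for manifolds diffeomorphic to Euclidean space.

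\begin{theorem}[The Main Theorem]\label{thm-main}
Let $n\geq2$ and $V>0$. There is a star-shaped open subset $M\subset\bR^{2n}$ of volume $V$, diffeomorphic to $\bR^{2n}$, such that $(M,\omega_{std})$ is intermittently bounded. In particular it is normalized complete.
\end{theorem}

The restriction $n\geq 2$ is necessary for intermittent boundedness, see Remark \ref{rem-surfaces}. Let us put the theorem in context.

\begin{itemize}
\item The manifolds in Theorem \ref{thm-main} admit no geometrically bounded $J$. Thus Groman's conditions enlarge the class of symplectic manifolds, and not just the class of almost complex structures.

\item Letting $V$ vary, we get a continuum of pairwise non-symplectomorphic normalized complete symplectic forms on the standard smooth $\bR^4$. Stronger hypotheses are known to force uniqueness. A symplectic $\bR^4$ is standard if it is standard at infinity \cite{Gromov}, or if it has a complete compatible metric of non-positive curvature \cite{McDuff,CG}. The exotic convex structures of Seidel and Smith \cite{SS} live in higher dimensions. As far as we know, none of the exotic forms on $\bR^4$ in \cite{Gromov,BP,Casals} has been shown to be complete in any of the senses above.

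\item Our forms embed in the standard one, so they are not exotic in the stronger sense of \cite{Gromov,BP,Casals}. We do not decide whether $\bR^4$ has a non-standard \emph{geometrically bounded} symplectic form.
\end{itemize}

Throughout the paper $M$ is connected, non-compact and of dimension $2n$. Volume is measured by $\omega^n$, and Hamiltonian vector fields are defined by $\omega(X_H,\cdot)=-dH$.

\subsection{More details on Theorem \ref{thm-main}}
\subsubsection{A dynamical criterion}
An \emph{exhaustion function} is a smooth function $H:M\to\bR$ which is proper and bounded below. Let $\varphi^t$ be its Hamiltonian flow. At regular points $D\varphi^t$ induces linear maps $\Psi^t$ between the fibers of the symplectic vector bundle $\ker dH/\bR X_H$. For a regular value $c\in H(M)$ put
\[
\Lambda(c)=\lim_{t\to\infty}\frac1t\log\max_{x\in H^{-1}(c)}\|\Psi^t_x\|.
\]
The limit exists by subadditivity. Since the level is compact, it does not depend on the choice of norm.

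\begin{definition}
A regular value $c\in H(M)$ is \emph{slow} if $H^{-1}(c)$ carries no closed orbit of period at most $1$, and $\Lambda(c)<1$.
\end{definition}

\begin{theorem}\label{thm-criterion}
The symplectic manifold $M$ is intermittently bounded if and only if it has an exhaustion function whose set of slow values has infinite Lebesgue measure.
\end{theorem}

We do not know whether the same criterion characterizes normalized completeness.

\subsubsection{Idea of the proof}
The main point of Theorem \ref{thm-criterion} is the construction of $J$ from $H$. Over an interval $I$ of slow values we contract the direction of the flow by a small factor $\rho$ and expand the direction of increasing $H$ by $\rho^{-1}$. At the length scale $\rho$, all that remains visible of the Hamiltonian system is an orbit segment of duration $1$ together with the linearized flow along it. The absence of short orbits bounds the injectivity radius from below. The condition $\Lambda<1$ lets us choose the transverse metric so that the curvature is bounded. Both bounds depend only on $n$. The region $H^{-1}(I)$ now contains about $|I|/\rho^2$ disjoint shells of width $\rho$, so the sum of the squares of their widths is comparable to $|I|$, \emph{however small $\rho$ has to be}.

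\begin{remark}
A degeneration of this kind is used by Fish and Hofer \cite{FH} to extract periodic orbits from holomorphic curves crossing a family of energy levels. What we add is that on slow levels the metrics themselves can be made to have universally bounded geometry after rescaling. In the other direction, Groman and Varolgunes \cite{GV} show that a small multiple of a function with $C^1$-bounded Hamiltonian vector field on a geometrically bounded manifold has no non-constant $1$-periodic orbits. This extends a Euclidean statement from \cite{HZ}. Our Proposition \ref{prop-converse} rests on a scale invariant form of the same fact.
\end{remark}

To prove Theorem \ref{thm-main} we need infinitely many nested shells, each carrying a unit interval of slow values, with finite total volume. If a contact form has no closed Reeb orbit of period at most $A$ and its linearized flow grows subexponentially, then a collar of relative thickness $1/A$ in its symplectization is such a shell. We therefore look for an \emph{increasing} sequence of such forms with $A\to\infty$ and bounded volume. We find it within a class of integrable contact forms which is preserved by the operations we need.

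\begin{remark}
Contact forms with long orbits and small volume were constructed by Abbondandolo, Bramham, Hryniewicz and Salom\~ao \cite{ABHS} on $S^3$, and by Sa\u{g}lam \cite{Saglam} in all dimensions. See \cite{AASS} for the analogous phenomenon for topological entropy. The idea of removing volume along tubes of periodic orbits of high period is due to \cite{ABHS}. Proposition \ref{prop-enlarge} is a version of it in which the new form dominates the given one, the linearized flow is controlled, and the procedure can be repeated.
\end{remark}

\subsection{Further applications}
The construction is not special to the ball. The statement we actually prove is the following.

\begin{theorem}\label{thm-liouville}
Let $W$ be a connected Liouville domain of dimension at least $4$ whose boundary has periodic Reeb flow, and let $\widehat W$ be its completion. For every $\epsilon>0$ there is an intermittently bounded open set $M$ with $W\subset M\subset\widehat W$ and $\Vol(M\setminus W)<\epsilon$. It is invariant under the backward Liouville flow and diffeomorphic to $\widehat W$.
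\end{theorem}

The next two corollaries follow directly from Theorem \ref{thm-criterion} and its proof. The first concerns Zehnder's tori \cite{Zehnder}, and shows that completeness can survive the removal of a compact set.

\begin{corollary}\label{cor-zehnder}
Let $n\geq2$ and let $\omega$ be a constant symplectic form on $\bT^{2n}=\bR^{2n}/\bZ^{2n}$ for which the characteristic direction of $Y=\{x_{2n}=0\}$ is not rational. Then $\bT^{2n}\setminus Y$ is intermittently bounded.
\end{corollary}

\begin{corollary}\label{cor-product}
The product of two intermittently bounded symplectic manifolds is intermittently bounded.
\end{corollary}

The test case proposed in \cite{GromanExcision} for Question \ref{q-volume} is $\bC^2\setminus\{0\}$. Here the answer goes the other way. By the results above, the reason cannot be merely that one end has finite volume. The obstruction comes from Gromov's holomorphic lines.

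\begin{proposition}\label{prop-punctured}
No compatible almost complex structure on $(\bC^n\setminus\{0\},\omega_{std})$ is normalized complete.
\end{proposition}

\subsection{Structure of the paper}
In \S\ref{sec-overview} we recall the notions of completeness. In \S\ref{sec-slow} we construct metrics of bounded geometry on slow levels, and in \S\ref{sec-criterion} we prove Theorem \ref{thm-criterion}. In \S\ref{sec-toric} we introduce piecewise toric contact forms and show how to enlarge them. In \S\ref{sec-proofs} we prove Theorems \ref{thm-main} and \ref{thm-liouville} and the remaining applications. Appendix \ref{app-average} contains the averaging argument used in \S\ref{sec-slow}.

\section{Overview of intermittent boundedness}\label{sec-overview}
A complete Riemannian metric is \emph{$a$-bounded at $p$} if $\inj(x)\geq1/a$ and $|\Sec(x)|\leq a^2$ for all $x\in B_{1/a}(p)$. We use the comparison theorems of Riemannian geometry freely, and refer to \cite{Petersen} for them.

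\begin{definition}[\cite{GromanFloer}]\label{def-ib}
A compatible almost complex structure $J$ is \emph{intermittently bounded} if $g_J$ is complete and there are an exhaustion $K_1\subset K_2\subset\cdots$ of $M$ by non-empty compact sets and numbers $a_i>0$ such that
\begin{enumerate}
\item $d(K_i,M\setminus K_{i+1})>1/a_i+1/a_{i+1}$,
\item $g_J$ is $a_i$-bounded at every point of $\partial K_i$,
\item $\sum_i a_i^{-2}=\infty$.
\end{enumerate}
\end{definition}

By the monotonicity inequality \cite{Sikorav}, a holomorphic curve spends area of order at least $a_i^{-2}$ in crossing the $1/a_i$-neighborhood of $\partial K_i$. This is the reason for condition (3).

\begin{remark}
Definition \ref{def-ib} is the strict form of the condition. In \cite{GromanFloer} the metric is also allowed to differ from such a metric by controlled bi-Lipschitz factors. In this paper the term always refers to Definition \ref{def-ib}. Our examples then satisfy the relaxed condition as well.
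\end{remark}

\begin{remark}\label{rem-surfaces}
Choose a point on each $\partial K_i$. The balls of radius $1/a_i$ around these points are disjoint, so $\Vol(M)\geq c(n)\sum a_i^{-2n}$. Hence the volume is infinite if $n=1$, or if the $a_i$ are bounded.
\end{remark}

Normalized completeness is defined in \cite{GromanExcision} using a continuous scale function $r_J:M\to(0,\infty]$, which depends on a cutoff constant $c_0>1/4\pi$. The number $r_J(p)$ measures the size of a neighborhood of $p$ in which the isoperimetric constant does not exceed $c_0$. The normalized length of a path is $\int r_J(\gamma)|\dot\gamma|\,dt$, and $J$ is \emph{normalized complete} if the resulting distance is complete.

We need only one property of $r_J$. If $g_J$ is $a$-bounded at $p$, then in normal coordinates on $B_{\kappa/a}(p)$ it is $(1+O(\kappa^2))$-bi-Lipschitz to the flat metric. Hence there is $\kappa=\kappa(c_0,n)>0$ such that
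\begin{equation}\label{eq-scale}
g_J\text{ is $a$-bounded at }p\quad\Longrightarrow\quad r_J(p)\geq\kappa/a.
\end{equation}

\begin{lemma}\label{lem-normalized}
An intermittently bounded $J$ is normalized complete for every cutoff constant.
\end{lemma}
\begin{proof}
The $1/2a_i$-neighborhoods of the sets $\partial K_i$ are pairwise disjoint, and $g_J$ is $2a_i$-bounded on the $i$th one. A path from $K_1$ to $M\setminus K_{j+1}$ has length at least $1/2a_i$ inside the $i$th neighborhood for each $i\leq j$. By \eqref{eq-scale} its normalized length is at least $\frac\kappa4\sum_{i\leq j}a_i^{-2}$. So sets which are bounded for the normalized distance are relatively compact.
\end{proof}

We will also use the following confinement theorem.

\begin{theorem}[\cite{GromanExcision}]\label{thm-confinement}
Let $J$ be normalized complete. Then $g_J$ is complete. Moreover, for every compact $K\subset M$ and $E>0$ there is $R>0$ such that every connected $J$-holomorphic curve whose boundary meets both $K$ and $M\setminus B_R(K)$ has area at least $E$.
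\end{theorem}

\section{Bounded geometry on slow levels}\label{sec-slow}
In this section $H$ is an exhaustion function and $X=X_H$.

\begin{lemma}\label{lem-open}
The set of slow values is open. If $I$ is a compact interval of slow values, there is $C_0$ such that $\|\Psi^t\|\leq C_0e^{|t|}$ on $H^{-1}(I)$ for all $t\in\bR$.
\end{lemma}
\begin{proof}
Let $c$ be slow. Nearby values are regular, since $H$ is proper. Near $H^{-1}(c)$ the vector field $X$ has no zeros, so periods of closed orbits are bounded away from $0$. Closed orbits of period at most $1$ on levels tending to $c$ would therefore accumulate on such an orbit in $H^{-1}(c)$.

Choose $t_0>0$ with $\|\Psi^{t_0}\|<e^{t_0}$ on $H^{-1}(c)$. The same holds on nearby levels. On those levels $\Lambda<1$, and $\|\Psi^t\|\leq Ce^t$ for $t\geq0$ with a uniform $C$. This proves openness and, by compactness of $I$, the estimate for $t\geq0$. The case $t<0$ follows because a linear symplectic map and its inverse have the same norm with respect to compatible inner products.
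\end{proof}

\subsection{The almost complex structures}
Fix a compact interval $I$ of slow values and put $N=H^{-1}(I)$. Choose a vector field $Z$ on $N$ with $dH(Z)=1$, and let $\lambda=\omega(Z,\cdot)$. Then $\lambda(X)=1$, and we have a symplectically orthogonal splitting
\[
TN=\langle Z,X\rangle\oplus E,\qquad E=\ker dH\cap\ker\lambda.
\]
We identify $E$ with $\ker dH/\bR X$. For a fiber metric $h$ on $E$ and $x\in N$ write
\[
h_x(t)=(\Psi^t_x)^*h_{\varphi^t(x)}.
\]
This is a path of inner products on the fixed vector space $E_x$.

\begin{definition}
A path $G(t)$ of inner products is \emph{$C$-moderate} if $\pm G'\leq CG$ and $\pm G''\leq CG$ as quadratic forms.
\end{definition}

\begin{lemma}\label{lem-average}
There is an absolute constant $C_1$ with the following property. The bundle $E$ has a smooth $\omega$-compatible complex structure $j$ such that, for $g^E=\omega(\cdot,j\cdot)$, all the paths $g^E_x(t)$ are $C_1$-moderate.
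\end{lemma}

The proof is in Appendix \ref{app-average}. It is essential that $C_1$ does not depend on the constant $C_0$ of Lemma \ref{lem-open}.

For $\rho>0$ define a compatible almost complex structure on $N$ by
\[
J_\rho Z=\rho^{-2}X,\qquad J_\rho X=-\rho^2Z,\qquad J_\rho|_E=j.
\]
If we extend $g^E$ by zero on $\langle Z,X\rangle$, the associated metric is
\begin{equation}\label{eq-metric}
g_\rho=\rho^{-2}dH^2+\rho^2\lambda^2+g^E.
\end{equation}
In particular $|dH|_{g_\rho}=\rho$.

\subsection{Curvature and injectivity radius}
\begin{proposition}\label{prop-neck}
There is a constant $A_n\geq3$, depending only on $n$, such that the following holds. Let $I'$ be a compact interval in the interior of $I$. For all sufficiently small $\rho$, every complete metric on $M$ which equals $g_\rho$ on $N$ satisfies
\[
\inj(x)\geq\rho/A_n,\qquad|\Sec(x)|\leq A_n^2/\rho^2\qquad\text{for all }x\in H^{-1}(I').
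\]
\end{proposition}

How small $\rho$ must be depends on $H$ and on all the choices made above.

\begin{proof}
We construct a chart around each point in which $\rho^{-2}g_\rho$ is close to a model metric.

Let $\mathcal P$ be the compact space of pairs consisting of a point $x\in H^{-1}(I')$ and a $g^E$-orthonormal basis $e_1,\dots,e_{2n-2}$ of $E_x$. Fix an auxiliary metric on $M$, independent of $\rho$, and let $\exp$ be the exponential map of its restriction to the levels of $H$. Let $\zeta^s$ be the flow of $Z$. For an element of $\mathcal P$, for small $s\in\bR$ and $v\in\bR^{2n-2}$, and for $t\in\bR$, set
\[
\Phi(s,t,v)=\varphi^t\Big(\zeta^s\big(\exp_x\textstyle\sum v_ie_i\big)\Big).
\]
This is smooth in all variables, including the element of $\mathcal P$, and it is a local diffeomorphism at the origin. It does not involve $\rho$. Our charts are
\[
F_\rho(u,t,w)=\Phi(\rho^2u,t,\rho w),\qquad (u,t,w)\in\mathcal B:=\{|u|,|t|,|w|\leq\tfrac12\}.
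\]

\emph{Step 1: for small $\rho$, all the maps $F_\rho$ are injective.} Suppose not. Then there are $\rho_k\to0$, a convergent sequence in $\mathcal P$ with base points $x_k\to x$, and pairs of distinct points $(u_k,t_k,w_k)$, $(u_k',t_k',w_k')$ of $\mathcal B$ with the same image. Put $\tau_k=t_k-t_k'\in[-1,1]$, and assume that $\tau_k\to\tau$. The corresponding maps $\Phi_k$ satisfy
\[
\Phi_k(\rho_k^2u_k,\tau_k,\rho_kw_k)=\Phi_k(\rho_k^2u_k',0,\rho_kw_k').
\]
In the limit $\varphi^\tau(x)=x$. There are no closed orbits of period at most $1$, so $\tau=0$. The two arguments of $\Phi_k$ are thus distinct and both tend to the origin. This contradicts the inverse function theorem with parameters.

\emph{Step 2: the metric in the chart.} We have $\Phi^*dH=ds$. Since $\partial_t\Phi=X$, we also have
\[
\Phi^*\lambda=dt+\beta,\qquad \Phi^*g^E=\sum g_{ij}(s,t,v)\,dv_i\,dv_j+ds\cdot\beta',
\]
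where $\beta$ and $\beta'$ are combinations of $ds$ and the $dv_i$ with smooth coefficients. Moreover $g_{ij}(0,t,0)$ is the matrix $G(t)$ of $g^E_x(t)$ in the basis $(e_i)$. By \eqref{eq-metric},
\[
\rho^{-2}g_\rho=\rho^{-4}dH^2+\lambda^2+\rho^{-2}g^E.
\]
Substituting $s=\rho^2u$ and $v=\rho w$ gives
\begin{equation}\label{eq-model}
F_\rho^*(\rho^{-2}g_\rho)=du^2+dt^2+\sum G_{ij}(t)\,dw_i\,dw_j+O(\rho),
\end{equation}
where the error is measured in $C^2(\mathcal B)$ and is uniform over $\mathcal P$. In particular $F_\rho$ is an immersion for small $\rho$, hence an embedding by Step 1.

\emph{Step 3: the bounds.} The path $G$ is $C_1$-moderate and $G(0)$ is the identity. So for $|t|\leq\frac12$ the matrices $G$, $G^{-1}$, $G'$ and $G''$ are bounded in terms of $C_1$. For small $\rho$ it follows that the metric \eqref{eq-model} is uniformly positive and bounded in $C^2$, with constants depending only on $n$. Its curvature is therefore bounded in terms of $n$.

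The Christoffel symbols are bounded in $C^1$ in the same way. Hence there is $c(n)>0$ such that the geodesics of length $c(n)$ issuing from the origin stay in $\mathcal B$, and such that on the ball of radius $c(n)$ the derivative of the exponential map differs from the identity by at most $\frac12$. The exponential map is an embedding on this ball. As $F_\rho$ is an embedding, the injectivity radius of the rescaled metric on $M$ at $x$ is at least $c(n)$. Scaling back proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{thm-criterion}}\label{sec-criterion}
\subsection{From slow values to almost complex structures}
Assume that the set of slow values of $H$ has infinite measure. It is open by Lemma \ref{lem-open}. In each interval $(m,m+1)$, $m\in\bZ$, choose finitely many disjoint compact intervals of slow values which cover at least half of the measure of the slow values there. We obtain disjoint compact intervals $I_1<I_2<\cdots$ tending to infinity, with $\sum|I_j|=\infty$.

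Let $I_j'$ be the middle half of $I_j$. Choose $\rho_j\leq1$ small enough for Proposition \ref{prop-neck} to apply, and so that $\rho_j^2\leq|I_j|/8$. Let $J$ be a compatible almost complex structure on $M$ which equals $J_{\rho_j}$ on $H^{-1}(I_j)$ for each $j$. A path crossing $H^{-1}(I_j)$ has length at least $|I_j|/\rho_j\geq|I_j|$. Thus $H$ is bounded on $g_J$-bounded sets, and $g_J$ is complete.

In $I_j'$ choose a maximal arithmetic progression of step $\rho_j^2$ which stays at distance at least $\rho_j^2$ from the endpoints. It has at least
\[
|I_j'|/\rho_j^2-2\geq|I_j|/(4\rho_j^2)
\]
terms. List the terms of all these progressions as $c_1<c_2<\cdots$. Put $K_i=\{H\leq c_i\}$, and put $a_i=A_n/\rho_j$ when $c_i\in I_j$. We check the conditions of Definition \ref{def-ib}.

A path from the level $c_i\in I_j$ to one of the levels $c_i\pm\rho_j^2$ has length at least $\rho_j\geq3/a_i$. This gives (1), whether or not $c_i$ and $c_{i+1}$ belong to the same interval. It also shows that the $1/a_i$-neighborhood of $\partial K_i$ lies in $H^{-1}(I_j')$, so (2) follows from Proposition \ref{prop-neck}. Finally,
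\[
\sum_ia_i^{-2}\geq\sum_j\frac{|I_j|}{4\rho_j^2}\cdot\frac{\rho_j^2}{A_n^2}=\frac1{4A_n^2}\sum_j|I_j|=\infty.
\]
So $J$ is intermittently bounded.

\subsection{From almost complex structures to slow values}
\begin{proposition}\label{prop-converse}
Let $J$ be intermittently bounded. Then there is an exhaustion function $H$ without non-constant closed orbits of period at most $1$, such that the operator norm of $\nabla X_H$ with respect to $g_J$ is at most $\frac14$ everywhere.
\end{proposition}

For such a function $\|D\varphi^t\|\leq e^{|t|/4}$, so every regular value in $H(M)$ is slow. Since $H(M)$ is a half-line, Sard's theorem then completes the proof of Theorem \ref{thm-criterion}.

\begin{proof}[Proof of Proposition \ref{prop-converse}]
Let $K_i$ and $a_i$ be as in Definition \ref{def-ib}. Below, $C$ denotes constants depending only on $n$. Put
\[
S_i=\{x: d(x,\partial K_i)\leq1/(5a_i)\}\setminus\operatorname{int}K_i.
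\]
These sets are compact. By condition (1) we have $S_i\subset\operatorname{int}K_{i+1}$, so they are pairwise disjoint.

We first construct a smooth function $f_i:M\to[0,1]$ which is $0$ on $K_i$ and $1$ outside $K_i\cup S_i$, with
\begin{equation}\label{eq-cutoff}
|\nabla f_i|\leq Ca_i,\qquad|\Hess f_i|\leq Ca_i^2.
\end{equation}
Rescale the metric so that $a_i=1$, and choose a maximal $\frac1{10}$-separated set $\{p_k\}\subset\partial K_i$. By volume comparison, at most $C$ of these points lie within distance $\frac15$ of any given point. Fix a cutoff function $\chi\geq 0$ equal to $1$ on $[0,\frac1{10}]$ and to $0$ on $[\frac15,\infty)$, and put $\psi=\sum_k\chi(d(p_k,\cdot))$. Then $\psi\geq1$ on $\partial K_i$. By Hessian comparison its first two derivatives are bounded by $C$. Fix a smooth $\tau:[0,\infty)\to[0,1]$ with $\tau(0)=1$ and $\tau=0$ on $[\frac12,\infty)$. The function equal to $0$ on $K_i$ and to $\tau\circ\psi$ elsewhere is as required.

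Next we bound $\nabla J$. The form $\omega$ has constant length, and it is harmonic because $*\omega=\omega^{n-1}/(n-1)!$. Pairing the Weitzenb\"ock formula for $\omega$ with $\omega$ gives the pointwise estimate $|\nabla\omega|^2\leq C|\mathrm{Rm}|$. Therefore $|\nabla J|\leq Ca_i$ on $S_i$.

Now let
\[
H=\epsilon\sum_ia_i^{-2}f_i.
\]
The sum is locally finite, and $H\geq\epsilon\sum_{i\leq j}a_i^{-2}$ outside $K_{j+1}$. So $H$ is an exhaustion function. Its Hamiltonian vector field $X=J\nabla H$ vanishes outside $\bigcup S_i$. By \eqref{eq-cutoff} and the bound on $\nabla J$, we can choose $\epsilon=\epsilon(n)>0$ so that
\[
|X|\leq\frac1{10a_i},\qquad|\nabla X|\leq\frac14\qquad\text{on }S_i.
\]

Suppose $\gamma$ is a non-constant closed orbit of period at most $1$. It lies in a single $S_i$, and we again rescale so that $a_i=1$. Then $\gamma$ stays within distance $\frac1{10}$ of $\gamma(0)$. On this ball the function $q=\frac12d(\gamma(0),\cdot)^2$ is smooth and has Hessian at least $\frac12$. Let $t_0$ be a time at which $q\circ\gamma$ is maximal. Since $|\nabla_t\dot\gamma|\leq\frac14|\dot\gamma|$, the length of $\gamma$ is at most $e^{1/4}|\dot\gamma(t_0)|$. The same bound then holds for $|\nabla q|$ along $\gamma$. Hence
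\[
0\geq(q\circ\gamma)''(t_0)\geq\Big(\frac12-\frac{e^{1/4}}4\Big)|\dot\gamma(t_0)|^2>0,
\]
a contradiction.
\end{proof}

\section{Piecewise toric contact forms}\label{sec-toric}
Let $Y$ be a closed co-oriented contact manifold of dimension $2n-1\geq3$. All contact forms below define the given contact structure. So any two are proportional, and inequalities between them make sense. We write $\Vol(\alpha)=\int_Y\alpha\wedge(d\alpha)^{n-1}$, and $\sys(\alpha)$ for the infimum of the periods of closed Reeb orbits.

Recall that for a positive function $k$, the Reeb field of $\alpha/k$ is the vector field $R$ determined by
\begin{equation}\label{eq-reeb}
\alpha(R)=k,\qquad d\alpha(R,\cdot)=dk(R_\alpha)\,\alpha-dk,
\end{equation}
and that the volume form of $\alpha/k$ is $k^{-n}$ times that of $\alpha$.

\subsection{Blocks and tubes}
A \emph{block} for $\alpha$ is an open subset of $Y$ identified with $\bT^n\times\Omega$, where $\Omega\subset\bR^{n-1}$ is open, in such a way that
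\[
\alpha=\sum_{i=1}^np_i(w)\,d\theta_i,\qquad(\theta,w)\in\bT^n\times\Omega.
\]
In a block the Reeb flow is $(\theta,w)\mapsto(\theta+tv(w),w)$, where $v(w)\in\bR^n$ is determined by
\begin{equation}\label{eq-v}
\langle v,p\rangle=1,\qquad\langle v,dp\rangle=0.
\end{equation}

A \emph{tube of period $P$} is an open subset identified with $\bR/\bZ\times\{z\in\bC^{n-1}:\mu<b\}$ for some $b>0$, where $\mu=\pi|z|^2$, in such a way that
\[
\alpha=P\,d\theta+\lambda_0,\qquad\lambda_0=\frac12\sum(x_i\,dy_i-y_i\,dx_i).
\]
The part of a tube where all $z_i\neq0$ is a block, with coordinates $\theta$, $\arg(z_i)/2\pi$ and $\pi|z_i|^2$. This remains true after $\alpha$ is divided by a positive function of $\mu$.

\begin{definition}\label{def-toric}
A contact form is \emph{piecewise toric} if
\begin{enumerate}
\item there are countably many pairwise disjoint blocks whose union has full measure in $Y$, and
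\item the Reeb flow $\phi^t$ has linear growth, meaning that $\|D\phi^t\|\leq C(1+|t|)$ on $Y$ for some $C$.
\end{enumerate}
\end{definition}

The class of piecewise toric forms is preserved under multiplication by positive constants.

\begin{lemma}\label{lem-tubes}
Let $U\subset Y$ be an invariant open set on which the Reeb flow defines a free action of $\bR/P\bZ$. Then $U$ contains countably many pairwise disjoint tubes of period $P$ whose union has full measure in $U$.
\end{lemma}
\begin{proof}
The set $U$ is a circle bundle over a manifold $B$, and $d\alpha$ descends to a symplectic form on $B$. Up to a null set, $B$ is a countable disjoint union of open Darboux charts. By Vitali's covering theorem each chart is, up to a null set, a countable disjoint union of round balls. Over such a ball an equivariant trivialization gives $\alpha=P\,d\theta'+\beta$ with $d\beta=d\lambda_0$. Write $\beta=\lambda_0+dg$ and put $\theta=\theta'+g/P$.
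\end{proof}

\begin{corollary}\label{cor-periodic}
A contact form with periodic Reeb flow is piecewise toric.
\end{corollary}
\begin{proof}
The derivative of a periodic flow is bounded. On each component of $Y$ the principal orbits of the circle action form an open set of full measure, and Lemma \ref{lem-tubes} applies to it.
\end{proof}

\subsection{Creating long tubes}
\begin{lemma}\label{lem-long}
Let $\alpha$ be piecewise toric, and let $0<\eta<\frac12$ and $T>0$. There is a function $k$ with $\|k-1\|_{C^1}<\eta$ such that
\begin{itemize}
\item $\alpha/k$ is piecewise toric, and
\item $\alpha/k$ has finitely many disjoint tubes of period at least $T$ whose complement has volume less than $\eta$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix a small $\nu>0$. Choose compact sets $\bT^n\times\Omega'$ in finitely many of the given blocks which together carry all but $\nu$ of the volume. Cover each $\Omega'$ by the closed cubes of a grid of mesh $\delta$ which meet it. For small $\delta$ these cubes lie in a fixed compact subset of $\Omega$. For each cube let $Q$ be the concentric open cube of side $(1-\nu)\delta$. Choose a function $\chi$ with values in $[0,1]$, supported in the interior of the original cube, with $\chi=1$ on $Q$ and $|d\chi|\leq C/(\nu\delta)$.

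Let $w_0$ be the center of $Q$. Since $n\geq2$, the vectors $m/P$ with $m\in\bZ^n$ primitive and $P\geq T$ real are dense in $\bR^n$. Choose such a vector $v'=m/P$ with $|v'-v(w_0)|\leq\delta^2$. Over the cube define
\[
k=1+\chi(w)\big(\langle v',p(w)\rangle-1\big),
\]
and set $k=1$ outside all the cubes. By \eqref{eq-v}, the function $\langle v',p\rangle-1$ is $O(\delta^2)$ on the cube and its derivative is $O(\delta)$. Hence $\|k-1\|_{C^1}=O(\delta)$ for fixed $\nu$.

On $\bT^n\times Q$ the form $\alpha/k$ has coefficients $p/\langle v',p\rangle$. By \eqref{eq-v} its Reeb field there is the constant vector $m/P$, which generates a free action of $\bR/P\bZ$. Take first $\nu$ and then $\delta$ small. Then $\|k-1\|_{C^1}<\eta$, and the complement of the sets $\bT^n\times Q$ has volume less than $\eta/2$. Lemma \ref{lem-tubes} fills these sets, up to a null set, with tubes of period at least $T$. Finitely many of the tubes have the property required in the second item.

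The function $k$ depends only on $w$ in each block, so the blocks of $\alpha$ are blocks of $\alpha/k$. Consider the union of the sets $\bT^n\times\operatorname{supp}\chi$. It is compact and invariant under both Reeb flows. On it the new flow has linear growth, by the formula for the flow in a block. On its complement the two flows coincide. So $\alpha/k$ is piecewise toric.
\end{proof}

\begin{remark}\label{rem-compatible}
The proof gives slightly more. The complement of the finitely many chosen tubes is again, up to a null set, a countable disjoint union of blocks. These are the blocks inside the unused tubes, and the original blocks with the sets $\bT^n\times\overline Q$ removed.
\end{remark}

\subsection{Raising the systole}
\begin{proposition}\label{prop-enlarge}
Let $\alpha$ be piecewise toric and let $A,\epsilon>0$. There is a piecewise toric form $\alpha'$ with
\[
\alpha'>\alpha,\qquad\sys(\alpha')>A,\qquad\Vol(\alpha')<\Vol(\alpha)+\epsilon.
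\]
\end{proposition}
\begin{proof}
We multiply the form by a large constant everywhere except in the cores of long tubes. The constant has to be fixed before the tubes are chosen.

Cover $Y$ by finitely many open sets, on each of which some function has derivative at least $1$ along $R_\alpha$ and has bounded differential. A vector field $C^0$-close to $R_\alpha$ has no closed orbit contained in one of these sets. So its periods are bounded below in terms of a Lebesgue number of the cover. By \eqref{eq-reeb}, there are therefore $\sigma>0$ and $0<\eta_0<\frac12$ such that
\[
\|k-1\|_{C^1}<\eta_0\quad\Longrightarrow\quad\sys(\alpha/k)\geq\sigma.
\]
Fix $L>\max\{1,A/\sigma\}$. Let $\eta<\eta_0$, and apply Lemma \ref{lem-long} with $T=4A/\eta$. We get a form $\alpha_1=\alpha/k$ and finitely many tubes for it.

Define $\ell:Y\to[1/L,1]$ as follows. Outside the tubes, $\ell=1/L$. In a tube $\{\mu<b\}$, it is a smooth non-increasing function of $\mu$ with
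\[
\ell=1\ \text{ for }\mu\leq(1-\eta)b,\qquad\ell=1/L\ \text{ for $\mu$ near }b,\qquad|\ell'|\leq\frac2{\eta b}.
\]
Put $\alpha_2=\alpha_1/\ell$ and $\alpha'=(1+\eta)\alpha_2$. Since $k<1+\eta$ and $\ell\leq1$, we have $\alpha'>\alpha$. We check the other properties in turn.

\emph{The systole.} In a tube of period $P$ let $V$ be the generator of the rotation $z\mapsto e^{2\pi it}z$. Then $\lambda_0(V)=\mu$ and $d\lambda_0(V,\cdot)=-d\mu$. By \eqref{eq-reeb} the Reeb field of $\alpha_2$ is
\begin{equation}\label{eq-plug}
\frac{\ell-\mu\ell'}P\,\partial_\theta+\ell'\,V.
\end{equation}
It preserves $\mu$, and its $\theta$-component satisfies
\[
0<\frac{\ell-\mu\ell'}P\leq\frac{1+2/\eta}T\leq\frac3{4A}.
\]
A closed orbit in the tube goes around the $\theta$-circle at least once, so its period exceeds $A$. Near the complement of the tubes we have $\alpha_2=L\alpha_1$, so the closed orbits in this complement have period at least $L\sigma>A$. Thus $\sys(\alpha')\geq\sys(\alpha_2)>A$.

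\emph{The volume.} With respect to $\alpha_1$, the complement of the tubes has volume less than $\eta$. The region $\{\mu>(1-\eta)b\}$ takes up a fraction at most $(n-1)\eta$ of its tube. Hence
\[
\Vol(\alpha_2)\leq\Vol(\alpha_1)+L^n\eta\big(1+(n-1)\Vol(\alpha_1)\big).
\]
Also $\Vol(\alpha_1)\leq(1-\eta)^{-n}\Vol(\alpha)$ and $\Vol(\alpha')=(1+\eta)^n\Vol(\alpha_2)$. Since $L$ does not depend on $\eta$, we get $\Vol(\alpha')<\Vol(\alpha)+\epsilon$ for small $\eta$.

\emph{The class.} Each chosen tube is, up to a null set, a block for $\alpha_2$. Outside these tubes $\alpha_2=L\alpha_1$, and Remark \ref{rem-compatible} supplies the remaining blocks. The support of $\ell-1/L$ is a compact invariant subset of the tubes, on which the flow of \eqref{eq-plug} has linear growth. On its complement the flow is that of $L\alpha_1$. So $\alpha_2$ and $\alpha'$ are piecewise toric.
\end{proof}

\section{Proofs of Theorems \ref{thm-main} and \ref{thm-liouville} and of the applications}\label{sec-proofs}

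\begin{proof}[Proof of Theorem \ref{thm-liouville}]
Let $\beta_0$ be the contact form on $Y=\partial W$, so that $\widehat W=W\cup([1,\infty)\times Y)$ with $\omega=d(r\beta_0)$ on the end. For $\alpha=f\beta_0$ with $f\geq1$ put $W_\alpha=W\cup\{r\leq f\}$. By Stokes' theorem $\Vol(W_\alpha)=\Vol(\alpha)$.

For $j\geq1$ choose $D_j$ so large that
\[
\big((1+1/D_j)^n-1\big)\big(\Vol(W)+\epsilon\big)<2^{-j-1}\epsilon.
\]
The form $\beta_0$ is piecewise toric by Corollary \ref{cor-periodic}. Given a piecewise toric form $\beta_{j-1}$, Proposition \ref{prop-enlarge} provides a piecewise toric form $\alpha_j>\beta_{j-1}$ with
\[
\sys(\alpha_j)>D_j,\qquad\Vol(\alpha_j)<\Vol(\beta_{j-1})+2^{-j-1}\epsilon.
\]
Set $\beta_j=(1+1/D_j)\alpha_j$. By induction, $\Vol(\alpha_j)<\Vol(W)+\epsilon$ and $\Vol(\beta_j)<\Vol(\beta_{j-1})+2^{-j}\epsilon$. Define
\[
M=\bigcup_jW_{\beta_j}.
\]
Each $W_{\beta_j}$ lies in the interior of the next, so $M$ is open. It is invariant under the backward Liouville flow, and $\Vol(M\setminus W)<\epsilon$. Moving points along the Liouville rays so that $\partial W_{\beta_j}$ goes to $\{r=j+1\}$ gives a diffeomorphism $M\to\widehat W$.

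The shells $N_j=W_{\beta_j}\setminus\operatorname{int}W_{\alpha_j}$ are pairwise disjoint. The shell $N_j$ is identified with $[1,1+1/D_j]\times Y$, with coordinate $s$ on the first factor and $\omega=d(s\alpha_j)$. Define
\[
H=2j+D_j(s-1)\qquad\text{on }N_j.
\]
Extend $H$ smoothly to $M$, with values in $[0,2]$ on $W_{\alpha_1}$ and in $[2j+1,2j+2]$ between $N_j$ and $N_{j+1}$. This is an exhaustion function of $M$. For $c\in(2j,2j+1)$ the level $H^{-1}(c)$ is a copy of $Y$ in $N_j$, and on it $X_H=D_jR_{\alpha_j}$. Its closed orbits have period at least $\sys(\alpha_j)/D_j>1$, and $\Lambda(c)=0$ by linear growth. So all these values are slow. By Theorem \ref{thm-criterion}, $M$ is intermittently bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Apply Theorem \ref{thm-liouville} to a round ball in $\bR^{2n}$. We get an intermittently bounded star-shaped open set of finite volume which is diffeomorphic to $\bR^{2n}$. Definition \ref{def-ib} is invariant under constant rescaling of the metric, so a dilation adjusts the volume to $V$. Normalized completeness follows from Lemma \ref{lem-normalized}.
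\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-zehnder}]
Identify the complement of $Y$ with $\bT^{2n-1}\times(0,1)$ and take $H=1/(x_{2n}(1-x_{2n}))$. On each component of a regular level, the flow is a translation flow in the characteristic direction of $Y$. It has no closed orbits and its derivative along the level is bounded. So all values $c>4$ are slow, and Theorem \ref{thm-criterion} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-product}]
Let $H_1$ and $H_2$ be given by Proposition \ref{prop-converse} on the two factors. Then $H=H_1+H_2$ is an exhaustion function on the product, and $|\nabla X_H|\leq\frac14$ for the product metric. A non-constant closed orbit projects to a non-constant closed orbit in some factor, so its period exceeds $1$. Thus all regular values in the image of $H$ are slow. We conclude by Sard's theorem and Theorem \ref{thm-criterion}.
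\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-punctured}]
We use Gromov's theorem \cite{Gromov} that for every compatible almost complex structure on $\bC P^n$, any two points lie on a holomorphic sphere in the class of a line.

Suppose $J$ is normalized complete. Apply Theorem \ref{thm-confinement} with $K=\{1\leq|z|\leq2\}$ and $E=10\pi$. Since $g_J$ is complete, $B_R(K)$ is relatively compact in $\bC^n\setminus\{0\}$. So it is disjoint from $\{|z|\leq2\delta\}$ for some $0<\delta<\frac12$.

Embed $\{|z|<3\}$ symplectically in $\bC P^n$, with lines of area $9\pi$. Choose a compatible $J'$ on $\bC P^n$ which equals $J$ on $\{\delta\leq|z|\leq2\}$. Let $u$ be a $J'$-holomorphic sphere of area $9\pi$ through the origin and through a point with $|z|>2$. Choose regular values $r_0\in(\delta,2\delta)$ and $r_1\in(1,2)$ of $|z|\circ u$. Some component of $u^{-1}\{r_0\leq|z|\leq r_1\}$ has boundary on both spheres. It is a connected $J$-holomorphic curve of area at most $9\pi$ whose boundary meets both $K$ and the complement of $B_R(K)$. This contradicts the choice of $R$.
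\end{proof}

\appendix
\section{Compatible metrics along the linearized flow}\label{app-average}
In this appendix we prove Lemma \ref{lem-average}. We first average an arbitrary metric along the flow, and then make the result compatible with $\omega$.

\begin{lemma}\label{lem-first-average}
There is a smooth fiber metric $h$ on $E$ for which all the paths $h_x(t)$ are $13$-moderate.
\end{lemma}
\begin{proof}
Let $h^0$ be any fiber metric. By Lemma \ref{lem-open}, $h^0_x(s)\leq C_0^2e^{2|s|}h^0_x$. The function $m_0(s)=\exp(-3\sqrt{1+s^2})$ satisfies $|m_0'|,|m_0''|\leq12m_0$. Fix a smooth $\chi:\bR\to[0,1]$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $R\geq1$ put $m(s)=m_0(s)\chi(s/R)$ and
\[
h_x=\int m(s)\,h^0_x(s)\,ds.
\]
This is smooth because $m$ has compact support. Integrating only over $[-1,1]$ shows that $h\geq c\,h^0$, with $c>0$ independent of $R$.

By the cocycle property $h_x(t)=\int m(s-t)h^0_x(s)\,ds$, and it suffices to estimate the derivatives at $t=0$ for every $x$. For $k=1,2$ we have $|m^{(k)}|\leq12m$ on $[-R,R]$. Elsewhere $|m^{(k)}(s)|\leq Ce^{-3|s|}$ with an absolute constant $C$. Therefore
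\[
\pm h_x^{(k)}(0)\leq12h_x+2CC_0^2e^{-R}h^0_x,
\]
which is at most $13h_x$ for large $R$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-average}]
In a basis of a fiber of $E$ regard $h$ as a positive matrix, and let $\Omega$ be the matrix of $\omega$. Define
\begin{equation}\label{eq-mean}
h^*=\Omega^Th^{-1}\Omega,\qquad g^E=\frac2\pi\int_0^\infty\big(h^{-1}+s^2(h^*)^{-1}\big)^{-1}ds.
\end{equation}
The second formula is the usual integral expression for the geometric mean of two positive matrices. The inner products $h^*$ and $g^E$ do not depend on the basis, and they depend smoothly on $h$.

By Williamson's normal form, there is a symplectic basis in which $h=\sum d_i(x_i^2+y_i^2)$. In this basis $h^*=\sum d_i^{-1}(x_i^2+y_i^2)$. Since $\int_0^\infty(d^{-1}+s^2d)^{-1}ds=\pi/2$, we get $g^E=\sum(x_i^2+y_i^2)$. So $g^E=\omega(\cdot,j\cdot)$ for a smooth compatible complex structure $j$.

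The maps $\Psi^t$ are symplectic. Hence $g^E_x(t)$ is obtained from $h_x(t)$ by the formula \eqref{eq-mean}, with $\Omega$ independent of $t$. The class of $C$-moderate paths is closed under congruence by a constant invertible matrix, and under sums and integrals with positive weights. If $G$ is $C$-moderate then $G^{-1}$ is $(C+2C^2)$-moderate, because
\[
(G^{-1})'=-G^{-1}G'G^{-1},\qquad(G^{-1})''=2G^{-1}G'G^{-1}G'G^{-1}-G^{-1}G''G^{-1}.
\]
Formula \eqref{eq-mean} is built from these operations, with at most three nested inversions. By Lemma \ref{lem-first-average}, the paths $g^E_x(t)$ are $C_1$-moderate for an absolute constant $C_1$.
\end{proof}

\end{document}
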